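\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\rmN}{\mathrm N}
\newcommand{\rmH}{\mathrm H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\title[Finite generation of strict closure]{Finite generation of strict closure and completions of Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

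\begin{document}

\maketitle

\begin{abstract}
We find the best possible sufficient condition and the best possible necessary condition, in terms of the completion, for the strict closure $R^*$ of a Noetherian local domain $R$ to be a finitely generated module. For a class of semi-local rings which contains the one-dimensional and the excellent ones, we describe $R^*$ and decide when it is finitely generated and when it is Noetherian. We also show that, in general, the completions of all the local rings of $R$ do not determine whether $R^*$ is finitely generated.
\end{abstract}

\section{Introduction}

The subject of this paper is the strict closure
$$R^*=\{\alpha\in\overline R\mid \alpha\otimes1=1\otimes\alpha \text{ in } \overline R\otimes_R\overline R\}$$
of a commutative ring $R$, where $\overline R$ is the integral closure of $R$ in its total ring of fractions. It goes back to J. Lipman's work \cite{L} on Arf rings. We call a module, or an algebra, \emph{finite} if it is finitely generated as a module, and we write $\rmN(A)$ for the nilradical of a ring $A$.

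For a Cohen-Macaulay semi-local ring $R$ whose maximal ideals have height one, R. Isobe \cite{I1} expressed $R^*$ as an infinite union of rings built from successive blow-ups. He deduced that $R^*$ is finite if and only if $\rmN(\widehat R)^2=(0)$. In \cite{I2} he considered local rings of positive depth in any dimension. He proved that $R^*$ is finite if $\widehat R$ satisfies $(S_1)$ and $\rmN(\widehat R)^2=(0)$, and that for excellent rings with $(S_1)$ finiteness is equivalent to $\rmN(R)^2=(0)$. Beyond dimension one, these results give no necessary condition on $\widehat R$ for non-excellent rings.

Our first aim is to determine exactly what $\widehat R$ says about the finiteness of $R^*$. For a Noetherian semi-local ring $T$, consider the ideal
$$\rmH(T)=\{a\in\rmN(T)\mid \dim_T Ta\le1\}.$$

\begin{thm}[Theorem \ref{optimal}]\label{A}
Let $R$ be a Noetherian semi-local ring whose Jacobson radical contains a non-zerodivisor. Then
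$$\rmN(\widehat R)^2=(0)\ \Longrightarrow\ R^*\text{ is finite over }R\ \Longrightarrow\ \rmH(\widehat R)^2=(0).$$
Both implications are optimal. Namely, if $T$ is the completion of a Noetherian local domain which is not a field, then the following hold.
\begin{enumerate}[$(1)$]
\item Every Noetherian local domain with completion $T$ has finite strict closure if and only if $\rmN(T)^2=(0)$.
\item Some Noetherian local domain with completion $T$ has finite strict closure if and only if $\rmH(T)^2=(0)$.
\end{enumerate}
\end{thm}

In dimension one we have $\rmH(\widehat R)=\rmN(\widehat R)$, which gives back the criterion of \cite{I1}. In any dimension, we show that $\rmN(\widehat R)^2=(0)$ is equivalent to the finiteness of the strict closures of all finitely generated birational $R$-algebras (Theorem \ref{rees}). This is the analogue of D. Rees's theorem \cite{R} on analytically unramified rings.

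Our second aim is to describe $R^*$ and to give exact criteria for individual rings. Let $R$ be as in Theorem \ref{A}, put $\n=\rmN(R)$, and define an ideal $\fd\supseteq\n\widehat R$ of $\widehat R$ by
$$\fd/\n\widehat R=\rmH(\widehat R/\n\widehat R).$$
We call an $R$-module \emph{almost finite} if it has a finite submodule such that the quotient is supported at maximal ideals only.

\begin{thm}[Theorem \ref{structure}]\label{B}
Suppose that $\overline{R/\n}$ is almost finite. Then $R^*\otimes_R\widehat R$ is the sum of a finite $\widehat R$-module and $\fd^2\otimes_R\rmQ(R)$. The ring $R^*$ is finite over $R$ if and only if $\fd^2=(0)$, and it is Noetherian if and only if $\n\fd=(0)$.
\end{thm}

The hypothesis holds if $\dim R=1$, if $R$ is excellent, or if $R/\n$ is normal on its punctured spectrum. In Theorem \ref{global} we turn to arbitrary Noetherian rings. It gives a necessary and sufficient condition whenever no completion $\widehat{R_P}$ has an embedded prime of dimension one, and in particular for all Cohen-Macaulay rings.

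One would like a criterion in terms of the rings $\widehat{R_P}$ that is valid for every Noetherian local ring. No such criterion exists.

\begin{thm}[Theorem \ref{nogo}]\label{C}
There are two-dimensional Noetherian local domains $R_1$ and $R_2$, with the same normalization, the same punctured spectrum, and isomorphic completions, such that $R_1^*=R_1$ while $R_2^*$ is not finite over $R_2$.
\end{thm}

We do not offer a criterion of another kind for all Noetherian local rings. Example \ref{weak} shows that the weakly Arf closure of \cite{C} does not provide one.

Section \ref{s2} collects the tools. Theorem \ref{B} is proved in Section \ref{s3}, and Section \ref{s4} contains the criteria for arbitrary Noetherian rings and the theorem of Rees type. In Section \ref{s5} we construct domains with a given completion and prove Theorems \ref{A} and \ref{C}.

All rings are commutative. We write $W(A)$ for the set of non-zerodivisors of $A$ and $\rmQ(A)$ for its total ring of fractions, and $\overline I$ for the integral closure of an ideal $I$. The dimension of a prime $P$ of $A$ means $\dim A/P$. For $A$-submodules $X,Y$ of $\rmQ(A)$, the colon $X:Y$ is taken in $\rmQ(A)$. Semi-local rings are completed along the Jacobson radical.

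\section{Strict closure of rings and ideal transforms}\label{s2}

For an extension $A\subseteq B$, let $A^*_B$ be the ring of all $\alpha\in B$ with $\alpha\otimes1=1\otimes\alpha$ in $B\otimes_AB$. It increases with $A$ and with $B$. Being a kernel, it commutes with flat base change and with directed unions in $B$. A Cohen-Macaulay semi-local ring whose maximal ideals have height one is an Arf ring if and only if it equals its strict closure (\cite{L}, \cite[Theorem 4.4]{C}).

We start with a lower and an upper bound. The first is from \cite[proof of Proposition 4.5]{L}. The second extends the square-zero case, which is used in \cite{I2} and comes from \cite[Theorem 2.1]{EG}.

\begin{lem}\label{bounds}
Let $A\subseteq B$ be rings.
\begin{enumerate}[$(1)$]
\item If $g\in A$ and $y,z\in B$ satisfy $gy,gz\in A$, then $gyz\in A^*_B$.
\item Let $C\supseteq B$ be a ring, $D$ an ideal of $C$, and $A'\supseteq A$ a subring of $C$. If $B\subseteq A'+D$, then $A^*_B\subseteq A'+D^2$.
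\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $gyz\otimes1=y\otimes gz=gy\otimes z=1\otimes gyz$.

(2) The set $E=(A'\cap D)+D^2$ is an ideal of the ring $A'+D$. The rule $\delta(a+d)=d+E$ for $a\in A'$, $d\in D$ defines an $A'$-linear map $\delta\colon A'+D\to D/E$ with kernel $A'+D^2$. The map $B\otimes_AB\to D/E$, $x\otimes y\mapsto x\delta(y)$, sends $1\otimes\alpha-\alpha\otimes1$ to $\delta(\alpha)$.
\end{proof}

\begin{lem}\label{upper}
Let $T$ be a complete Noetherian semi-local ring and $N=\rmN(T)$. Let $T\subseteq A\subseteq B\subseteq\rmQ(T)$ be rings, with $A$ a finitely generated $T$-algebra and $B$ integral over $A$. Then there is a finite $A$-subalgebra $A'$ of $B$ such that
$$B\subseteq A'+N\rmQ(T)\quad\text{and}\quad A^*_B\subseteq A'+N^2\rmQ(T).$$
\end{lem}

\begin{proof}
The image of $A$ in $\rmQ(T)/N\rmQ(T)\subseteq\rmQ(T/N)$ is a reduced excellent ring with total ring of fractions $\rmQ(T/N)$. Its normalization is finite and contains the image of $B$. This gives $A'$ and the first inclusion. The second follows from Lemma \ref{bounds} (2).
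\end{proof}

Over a Noetherian semi-local ring, almost finiteness passes to submodules, to quotients, and to the completion $-\otimes\widehat R$.

\begin{lem}\label{almost}
Over a complete Noetherian semi-local ring $T$, an almost finite module $E$ with no associated prime of dimension at most one is finite.
\end{lem}

\begin{proof}
We may assume that $(T,\m)$ is local. Take a finite submodule $E_0$ such that $E/E_0$ is $\m$-torsion. Since $H^0_\m(E)=0$, the module $E/E_0$ embeds in $H^1_\m(E_0)$. For every prime $P\ne\m$ we have $\depth (E_0)_P+\dim T/P\ge2$. Hence $H^1_\m(E_0)$ is finite by Grothendieck's finiteness theorem \cite[9.5.2]{BS}.
\end{proof}

Let $A$ be Noetherian and $I$ an ideal containing some $g\in W(A)$. The ideal transform
$$A(I)=\bigcup_{n\ge0}[A:I^n]\subseteq A[1/g]$$
commutes with flat base change. We shall use the following theorem of J. Matijevic \cite{M}: if $A$ is reduced and semi-local, and its Jacobson radical $J$ contains a non-zerodivisor, then every ring between $A$ and $A(J)$ is Noetherian.

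\begin{lem}\label{transform}
Let $R$ be a Noetherian semi-local ring whose Jacobson radical $J$ contains a non-zerodivisor, and let $T=\widehat R$.
\begin{enumerate}[$(1)$]
\item The map $E\mapsto E\otimes_RT$ is a bijection from the rings between $R$ and $R(J)$ to the rings between $T$ and $T(JT)$. Under it, integral extensions correspond to integral extensions.
\item If $I$ is an ideal of $R$ with $\rmN(T)\subseteq R+IT$, then $\rmN(T)\subseteq\overline IT$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $R(J)/R$ is $J$-torsion, it maps bijectively onto $T(JT)/T$, and its $R$-submodules are the same as its $T$-submodules. So the map is bijective, with inverse $E'\mapsto E'\cap R(J)$. Finite extensions correspond by faithful flatness, and hence so do their directed unions.

(2) Write $\nu\in\rmN(T)$ as $r+j$ with $r\in R$ and $j\in IT$. Then $r\in\overline{IT}\cap R$, which equals $\overline I$ by faithful flatness \cite[Proposition 1.6.2]{SH}.
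\end{proof}

\section{Construction of $R^*$}\label{s3}

In this section $R$ is a Noetherian semi-local ring whose Jacobson radical $J$ contains a non-zerodivisor $f$. The ideals $\n$ and $\fd$ are as in the introduction, and we put
$$T=\widehat R,\quad N=\rmN(T),\quad K=\rmQ(R)\otimes_RT\subseteq\rmQ(T),\quad B=\overline R\otimes_RT.$$
Then $\n T+\rmH(T)\subseteq\fd\subseteq N$ and $R^*\otimes_RT=T^*_B$. Our goal is the following.

\begin{thm}\label{structure}
Suppose that $\overline{R/\n}$ is an almost finite $R$-module.
\begin{enumerate}[$(1)$]
\item For every sufficiently large finite $R$-subalgebra $S$ of $\overline R$, we have
$$R^*\otimes_RT=(R^*_S\otimes_RT)+\fd^2K.$$
\item $R^*$ is finite over $R$ if and only if $\fd^2=(0)$.
\item $R^*$ is a Noetherian ring if and only if $\n\fd=(0)$.
\end{enumerate}
\end{thm}

The lower bound for $R^*$ needs no hypothesis on $\overline{R/\n}$.

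\begin{lem}\label{lower}
Let $g\in J\cap W(R)$ and $C=\overline R\cap R[1/g]$. Then
$$\fd[1/g]\subseteq C\otimes_RT\quad\text{and}\quad\fd^2[1/g]\subseteq R^*_C\otimes_RT.$$
Consequently $\fd K\subseteq B$ and $\fd^2K\subseteq T^*_B$. If $R^*$ is finite, then $\fd^2=(0)$.
\end{lem}

\begin{proof}
Put $R'=R/\n$, $T'=T/\n T$ and $H'=\rmH(T')$. The element $g$ is a non-zerodivisor on $R'$, hence on $T'$. Since $\dim H'\le1$, the module $H'/gH'$ has finite length. Thus $T'+H'[1/g]$ lies in $T'(JT')$. It is integral over $T'$, because $H'$ is nilpotent. By Lemma \ref{transform} (1) it equals $E\otimes_RT$ for an integral extension $E\subseteq R'[1/g]$ of $R'$. The preimage of $E$ in $R[1/g]$ is integral over $R$, so it lies in $C$. Tensoring with $T$ gives the first inclusion.

For $y,z\in\fd$, Lemma \ref{bounds} (1) gives $yz/g^n=g^n(y/g^n)(z/g^n)\in R^*_C\otimes_RT$. This proves the second inclusion. The next two follow because $K$ is the union of the rings $T[1/g]$. If $R^*$ is finite, then $\fd^2K=f\fd^2K$ is a finite $T$-module, and it vanishes by Nakayama's lemma.
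\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(1) The module $\overline R/\n\rmQ(R)$ embeds in $\overline{R/\n}$, so it is almost finite. Hence $B/\fd K$ is an almost finite $T$-module. Its submodule $(B\cap NK)/\fd K$ lies in a localization of $N/\fd$. By the definition of $\fd$, the module $N/\fd$ has no associated prime of dimension at most one. So $(B\cap NK)/\fd K$ is finite by Lemma \ref{almost}. The module $B/(B\cap NK)$ is finite by Lemma \ref{upper}.

It follows that $B=(S_0\otimes_RT)+\fd K$ for some finite $R$-subalgebra $S_0$ of $\overline R$. By Lemmas \ref{bounds} (2) and \ref{lower},
$$\fd^2K\subseteq T^*_B\subseteq(S_0\otimes_RT)+\fd^2K.$$
Thus $T^*_B/\fd^2K$ is finite. Since $R^*$ is the directed union of the rings $R^*_S$, assertion (1) follows.

(2) This follows from (1), Lemma \ref{lower} and faithful flatness.

(3) Put $\n^*=R^*\cap\n\rmQ(R)$, the nilradical of $R^*$.

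Suppose that $R^*$ is Noetherian. Then $g\n^*\subseteq\n R^*$ for some $g\in W(R)$. The module $M=\n\fd K$ lies in $\fd^2K\cap\n K\subseteq\n^*\otimes_RT$. With $S$ as in (1), we get
$$M=gM\subseteq\n(R^*\otimes_RT)=\n(R^*_S\otimes_RT)+\fd M.$$
So $M/\fd M$ is a finite $T$-module. As $M=fM$, it is zero. Since $\fd$ is nilpotent, $M=(0)$.

Conversely, suppose that $\n\fd=(0)$. We claim that $\n T\cap\fd^2=(0)$. Otherwise, take an associated prime $\q$ of this module and put $\p=\q\cap R$. Since $f\notin\q$, the prime $\q$ is not maximal. Since $\n^2=(0)$ and $\fd^2T_\q\ne(0)$, we have $\fd T_\q\ne\n T_\q$. Thus $\q$ lies in the support of $\fd/\n T$, which has dimension at most one. So $\q$ is minimal in that support, and $\q\in\Ass_T(T/\n T)$. By flatness, $\p$ is a minimal prime of $R$, whence $\p T_\q=\n T_\q$. Moreover $(0):_R\n\subseteq\p$, because $\n T_\q\ne(0)$. Therefore
$$\fd\subseteq(0):_T\n T=((0):_R\n)T\subseteq\p T.$$
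This gives $\fd T_\q=\n T_\q$, a contradiction.

By the claim, $\n^*\otimes_RT$ embeds in the finite module $T^*_B/\fd^2K$. Hence $\n^*$ is finite over $R$. The ring $R^*/\n^*\subseteq\overline{R/\n}$ is almost finite, so it lies between a reduced finite $R$-algebra $R''$ and $R''(JR'')$. It is Noetherian by Matijevic's theorem. As $\n^*$ is nilpotent and finitely generated, $R^*$ is Noetherian.
\end{proof}

We record two special cases. The first removes $(S_1)$ from \cite[Theorem 1.1 (2)]{I2}.

\begin{cor}
If $R$ is excellent, then each of the conditions ``$R^*$ is finite over $R$'' and ``$R^*$ is Noetherian'' is equivalent to $\n^2=(0)$.
\end{cor}

\begin{proof}
Here $\overline{R/\n}$ is finite and $T/\n T$ is reduced, so $\fd=\n T$.
\end{proof}

For the second, let $\dim R=1$. Let $R_0=R$, and let $R_{n+1}$ be the blow-up of $R_n$ at its Jacobson radical $\m_n$. Put $R_{(n)}=R+\m_0R_1+\dots+\m_0\cdots\m_{n-1}R_n$. Then $\overline R=\bigcup_nR_n$ and $R^*_{R_n}=R_{(n)}$ by \cite[Section 3]{I1}.

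\begin{cor}
Suppose that $\dim R=1$. Then
$$R^*\otimes_R\widehat R=(R_{(n)}\otimes_R\widehat R)+\rmN(\widehat R)^2\rmQ(\widehat R)\quad\text{for all } n\gg0.$$
The ring $R^*$ is Noetherian if and only if $\rmN(R)\cdot\rmN(\widehat R)=(0)$. In that case it is the smallest Arf ring between $R$ and $\overline R$.
\end{cor}

\begin{proof}
Theorem \ref{structure} applies, with $\fd=N$ and $K=\rmQ(T)$. If $R^*$ is Noetherian, then it is a strictly closed Cohen-Macaulay semi-local ring whose maximal ideals have height one, so it is Arf. Any Arf ring $A$ between $R$ and $\overline R$ satisfies $R^*\subseteq A^*=A$.
\end{proof}

The last assertion was proved in \cite[Section 4]{I1} under the stronger assumption $\rmN(\widehat R)^2=(0)$.

\section{Finite generation of $R^*$}\label{s4}

Let now $R$ be any Noetherian ring, and let $\mathcal U$ be the set of primes that meet $W(R)$. For $P\in\mathcal U$ put $N_P=\rmN(\widehat{R_P})$ and $H_P=\rmH(\widehat{R_P})$. The Noetherian induction below, and the role of one-dimensional associated primes, are familiar from the finiteness of normalizations; see \cite{K}.

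\begin{thm}\label{global}
Consider the following conditions.
\begin{enumerate}[$(1)$]
\item $R^*\subseteq R[1/f]$ for some $f\in W(R)$, and $H_P\cap N_P^2=(0)$ for all $P\in\mathcal U$.
\item $R^*$ is finite over $R$.
\item $R^*\subseteq R[1/f]$ for some $f\in W(R)$, and $H_P^2=(0)$ for all $P\in\mathcal U$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. The three conditions are equivalent if no $\widehat{R_P}$ with $P\in\mathcal U$ has an embedded prime of dimension one.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Let $S$ be a finite $R$-submodule of $R^*$ containing $R$. Then $R^*/S$ lies in $R[1/f]/S$, which has an exhaustive filtration with factors $S/fS$. So $\Ass(R^*/S)$ is finite, and the support of $R^*/S$ is a closed subset of $\mathcal U$. Choose $S$ for which this support is minimal. Suppose that it is not empty, and let $P$ be a minimal element of it.

Put $T=\widehat{R_P}$, $B=\overline R\otimes_RT\subseteq\rmQ(T)$ and $E=R^*\otimes_RT=T^*_B$. By the choice of $P$, the $T$-module $E$ is almost finite. Let $E'=E\cap N_P^2\rmQ(T)$. We have $\Ass E'\subseteq\Ass N_P^2$, and this set contains no prime of dimension at most one, because $H_P\cap N_P^2=(0)$. So $E'$ is finite by Lemma \ref{almost}, and $E/E'$ is finite by Lemma \ref{upper}. Hence $(R^*)_P$ is finite over $R_P$. We can then enlarge $S$ so as to remove $P$ from the support, a contradiction.

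$(2)\Rightarrow(3)$ The first condition is clear. Let $P\in\mathcal U$, $g\in P\cap W(R)$ and $C=\overline R\cap R[1/g]$. Then $C_P$ is the integral closure of $R_P$ in $R_P[1/g]$. Lemma \ref{lower}, applied to $R_P$, gives
$$H_P^2[1/g]\subseteq R^*_C\otimes_R\widehat{R_P}\subseteq R^*\otimes_R\widehat{R_P}.$$
The last module is finite, so $H_P^2=(0)$ by Nakayama's lemma.

Finally, assume (3) and the hypothesis on embedded primes. An associated prime $\q$ of $H_P\cap N_P^2$ has dimension one, so it is a minimal prime of $\widehat{R_P}$. The $\q$-torsion part of $N_P$ lies in $H_P$, and therefore $(H_P)_\q=(N_P)_\q$. This yields $(N_P^2)_\q=(0)$, which is absurd. So (1) holds.
\end{proof}

\begin{cor}
Let $R$ be a Noetherian ring with $(S_2)$, for instance a Cohen-Macaulay ring. Then $R^*$ is finite over $R$ if and only if $\rmN(\widehat{R_P})^2=(0)$ for every prime $P$ of height one, and $R_P$ is an Arf ring for all but finitely many such $P$.
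\end{cor}

\begin{proof}
If $P$ has height one, then $H_P=N_P$. If $P$ has larger height, then $\depth\widehat{R_P}\ge2$, so $H_P=(0)$. Thus conditions (1) and (3) of Theorem \ref{global} coincide.

Since $\rmQ(R)$ is Artinian, $(R^*)_P=(R_P)^*$ for every $P$. By $(S_2)$, the associated primes of $R^*/R\subseteq\rmQ(R)/R$ have height one. So they are exactly the primes $P$ of height one for which $R_P$ is not Arf. They are finite in number if and only if $R^*\subseteq R[1/f]$ for some $f\in W(R)$.
\end{proof}

We close this section with the meaning of the condition $\rmN(\widehat R)^2=(0)$ in arbitrary dimension. Note that an ideal of a Noetherian ring which contains a non-zerodivisor is generated by non-zerodivisors, by prime avoidance.

\begin{thm}\label{rees}
Let $R$ be a Noetherian semi-local ring whose Jacobson radical $J$ is generated by non-zerodivisors $f_1,\dots,f_m$. The following conditions are equivalent.
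\begin{enumerate}[$(1)$]
\item $\rmN(\widehat R)^2=(0)$.
\item $A^*$ is finite over $A$ for every finitely generated $R$-subalgebra $A$ of $\rmQ(R)$.
\item $A_i^*$ is finite over $A_i=R[J/f_i]$ for $1\le i\le m$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $T=\widehat R$.

$(1)\Rightarrow(2)$ Apply Lemma \ref{upper} to $A\otimes_RT\subseteq\overline A\otimes_RT$. It shows that $A^*\otimes_RT$ is finite over $A\otimes_RT$, and (2) follows by faithful flatness.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$ Choose $c$ such that $f_i^c(A_i^*\cap A_i[1/f_i])\subseteq A_i$ for all $i$. Let $n>c$ and $y,z\in\overline{J^n}$. Then $y/f_i^n$ and $z/f_i^n$ lie in $\overline{A_i}$, so $yz/f_i^n\in A_i^*$ by Lemma \ref{bounds} (1). Hence $yz\in J^{n-c}A_i$. For large $s$ we get $f_i^syz\in J^{n-c+s}$ for all $i$, and so $J^{ms}yz\subseteq J^{n-c+ms}$.

By Ratliff and Rush \cite{RR}, $J^{r+t}:_RJ^t=J^r$ for all large $r$ and all $t\ge0$. Therefore $(\overline{J^n})^2\subseteq J^{n-c}$ for $n\gg0$. Since $T=R+J^nT$, Lemma \ref{transform} (2) gives $\rmN(T)^2\subseteq J^{n-c}T$ for all large $n$. Thus $\rmN(T)^2=(0)$.
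\end{proof}

\section{Domains with a prescribed completion}\label{s5}

Let $(T,\m,k)$ be a complete Noetherian local ring of positive depth in which every integer is either zero or a non-zerodivisor. The completion of a Noetherian local domain which is not a field has these properties, and C. Lech \cite{Le} proved the converse. We need a version of his theorem with control of the normalization.

\begin{prop}\label{exist}
Let $\fa\subseteq\m$ be an ideal containing a non-zerodivisor. Then there is a Noetherian local domain $R\subseteq T$ with $\widehat R=T$ such that
$$\rmN(T)\cdot T(\fa)\subseteq\overline R\otimes_RT\subseteq T(\fa).$$
\end{prop}

The method of proof is that of R. Heitmann \cite{H1,H2}. The two extreme cases are close to known results: see \cite{H2} for $\fa=\m$, and \cite{CL} for principal $\fa$. Theorem \ref{C} requires an intermediate case, so we give a full proof.

Call a set \emph{small} if it is countable or has cardinality less than $|k|$. We write $k(\q)$ for the residue field of $T_\q$.

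\begin{lem}\label{avoid}
Let $\fb$ be an ideal of $T$. For $i$ in a small set, let $\q_i\ne\m$ be a prime, $\lambda_i\colon\fb\to k(\q_i)$ a nonzero $T$-linear map, and $c_i\in k(\q_i)$. Then some $b\in\fb$ satisfies $\lambda_i(b)\ne c_i$ for all $i$.
\end{lem}

\begin{proof}
In the $\m$-adic topology, $\fb$ is a complete metric space. Each $\lambda_i^{-1}(c_i)$ is closed, and it has empty interior because $\lambda_i(\m^n\fb)\ne0$ for all $n$. So Baire's theorem settles the countable case.

In the uncountable case, let $b_1,\dots,b_r$ generate $\fb$, and let $v$ run over a set of representatives of $k$ in $T$. These representatives are distinct modulo $\q_i$. Hence the equation $\lambda_i(\sum_{j=1}^rv^jb_j)=c_i$ holds for at most $r$ of them. Fewer than $|k|$ values of $v$ are excluded in all.
\end{proof}

Fix $\fa$, and put
$$\calP=\{\q\in\Spec T\mid\fa\not\subseteq\q,\ \depth T_\q\le1\}.$$
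Then $\Ass T\subseteq\calP$ and $\m\notin\calP$. We call a subring $A$ of $T$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $A\setminus\{0\}\subseteq W(T)$, and
\item for each $\q\in\calP$, the ideals $aT_\q$ with $a\in A$ are totally ordered by inclusion.
\end{enumerate}
The prime ring is admissible, and so is the union of a chain of admissible subrings. Let $A$ be admissible with fraction field $F$. For $\q\in\calP$, the intersection $V_\q=F\cap T_\q$, taken in $\rmQ(T_\q)$, is a valuation ring of $F$ dominated by $T_\q$.

\begin{lem}\label{adjoin}
Let $A$ be small and admissible, let $t\in T$, and let $\fb$ be an ideal of $T$. Suppose that for each $\q\in\calP$ there are $c_\q,d_\q\in V_\q$ with $d_\q\ne0$, $\fb T_\q=d_\q T_\q$ and $t-c_\q\in\fb T_\q$. Then $A[u]$ is admissible for some $u\in t+\fb$.
\end{lem}

\begin{proof}
Let $\calC=\Ass T\cup\{\q\in\calP\mid\q\cap A\ne(0)\}$. A prime in $\calP$ containing a nonzero $a\in A$ is associated to $T/aT$, so $\calC$ is small. For $\q\in\calC$, the map $\fb\to k(\q)$ induced by $b\mapsto b/d_\q$ is nonzero. Only a small set of elements of $k(\q)$ is algebraic over the residue field of $V_\q$. By Lemma \ref{avoid}, we can choose $u\in t+\fb$ such that, for every $\q\in\calC$, the residue of
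$$w_\q=(u-c_\q)/d_\q\in T_\q$$
is transcendental over the residue field of $V_\q$.

Let $\q\in\calC$ and $0\ne p\in A[X]$. Write $p(c_\q+d_\q Y)=e\,p_0(Y)$, where $0\ne e\in F$ and $p_0\in V_\q[Y]$ has a unit coefficient. Then $p_0(w_\q)$ is a unit of $T_\q$. Hence $e\in V_\q$ and $p(u)T_\q=eT_\q$. This proves (ii) for $A[u]$ at $\q$. If $\q\in\Ass T$, then the non-zerodivisor $e$ of $T_\q$ is a unit, so $p(u)\notin\q$. This proves (i).

If $\q\in\calP\setminus\calC$, then $F\subseteq T_\q$. The map $F[X]\to T_\q$, $X\mapsto u$, factors through a localization of $F[X]$ at a prime. This is a valuation ring, so (ii) holds at $\q$.
\end{proof}

\begin{lem}\label{close}
Every small admissible ring $A$ lies in an admissible ring $A^\sharp$ with $|A^\sharp|\le\max(\aleph_0,|A|)$, such that $IT\cap A^\sharp=I$ for all finitely generated ideals $I$ of $A^\sharp$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_n$ be nonzero elements of $A$, and suppose that $c=\sum_iy_it_i\in A$ with $t_i\in T$. We show by induction on $n$ that $c\in(y_1,\dots,y_n)A'$ for some admissible, finitely generated $A$-algebra $A'$. If $n=1$, take $A'=A[t_1]$. It is admissible because it has the same fraction field as $A$.

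Let $n\ge2$ and $\fb=(y_1,\dots,y_{n-1})T:_Ty_n$. We check the hypothesis of Lemma \ref{adjoin} for $t=t_n$. Given $\q\in\calP$, choose $i<n$ with $(y_1,\dots,y_{n-1})T_\q=y_iT_\q$. If $y_n\in y_iT_\q$, take $c_\q=0$ and $d_\q=1$. Otherwise $y_i\in y_nT_\q$. Since $c-y_nt_n\in y_iT_\q$, we may then take $c_\q=c/y_n$ and $d_\q=y_i/y_n$. So there is $u\in t_n+\fb$ with $A[u]$ admissible. Now $c-y_nu\in(y_1,\dots,y_{n-1})T\cap A[u]$, and the induction hypothesis applies.

Well-order all such tuples $(c,y_1,\dots,y_n)$ from $A$ and treat them in turn, taking unions at limit ordinals. Repeat the whole process countably many times. The union is the required ring $A^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\Sigma$ be a finite set containing generators of $\fa$ and of $\rmN(T)$. Consider the cosets $t+\fa^n$ with $t\in\Sigma$ and $n\ge1$, together with all cosets of $\m^2$. Index them, allowing repetitions, by the ordinals $\alpha<\max(\aleph_0,|k|)$. Lemma \ref{adjoin} applies to each of these cosets, with $c_\q=0$ and $d_\q=1$.

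Let $A_0$ be the prime ring. Put $A_{\alpha+1}=A_\alpha[u]^\sharp$, where $u$ is chosen in the coset of index $\alpha$ by Lemma \ref{adjoin}, and take unions at limit ordinals. Each $A_\alpha$ is small, because $|A_\alpha|\le\max(\aleph_0,|\alpha|)$. The union $R$ of all these rings is admissible and meets all the cosets. It satisfies $IT\cap R=I$ for every finitely generated ideal $I$.

The last property shows that $R$ is Noetherian and local, with maximal ideal $\m_R=\m\cap R$. Since $R\to T/\m^2$ is onto, we have $\m_RT=\m$ and $T=R+\m^n$ for all $n$. Thus $R/\m_R^n\cong T/\m^n$, and $\widehat R=T$.

Put $I=\fa\cap R$. Then $\fa=IT+\fa^2$, so $\fa=IT$ and $T(\fa)=R(I)\otimes_RT$. The proof of Lemma \ref{transform} (2), applied to the generators of $\rmN(T)$ in $\Sigma$, gives $\rmN(T)\subseteq\overline{I^n}T$ for all $n$. Multiplying equations of integral dependence by suitable powers, one sees that $\overline{I^n}\cdot[R:I^n]\subseteq\overline R$. Tensoring with $T$ yields the first inclusion.

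For the second, let $P\in\Ass(\overline R/R)$. Then $\depth R_P=1$ and $R_P$ is not normal. Let $\q$ be a minimal prime of $PT$. The map $R_P\to T_\q$ is faithfully flat, and $\depth T_\q=1$. If $I\not\subseteq P$, then $\q\in\calP$, and (ii) forces $R_P$ to be a valuation ring, a contradiction. Hence $\overline R/R$ is $I$-torsion, that is, $\overline R\subseteq R(I)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{optimal}
If $R$ is a Noetherian semi-local ring whose Jacobson radical contains a non-zerodivisor, then $\rmN(\widehat R)^2=(0)$ implies that $R^*$ is finite, which in turn implies $\rmH(\widehat R)^2=(0)$. Moreover, for $T$ as above, the following hold.
\begin{enumerate}[$(1)$]
\item If $\rmN(T)^2\ne(0)$, then $T$ is the completion of a Noetherian local domain $R$ such that $R^*$ is not finite.
\item If $\rmH(T)^2=(0)$, then $T$ is the completion of a Noetherian local domain $R$ such that $R^*$ is finite.
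\end{enumerate}
\end{thm}

\begin{proof}
The two implications are contained in Theorem \ref{rees} and Lemma \ref{lower}.

(1) Apply Proposition \ref{exist} to $\fa=gT$, where $g\in\m\cap W(T)$. Then $\rmN(T)[1/g]\subseteq\overline R\otimes_RT$. By Lemma \ref{bounds} (1), $R^*\otimes_RT$ contains the nonzero $g$-divisible module $\rmN(T)^2[1/g]$. So it is not finite.

(2) Apply Proposition \ref{exist} to $\fa=\m$. Then $\overline R/R$ is $\m_R$-torsion, so $\overline R$ is almost finite. Since $R$ is a domain, $\fd=\rmH(T)$. Now use Theorem \ref{structure} (2).
\end{proof}

For instance, both behaviours occur for $T=k[[x,y,z]]/(z^3)$. The next theorem shows that they can occur together even when the punctured spectrum is fixed as well.

\begin{thm}\label{nogo}
For every field $k$, there are two-dimensional Noetherian local domains $R_1$ and $R_2$ with residue field $k$ such that the following hold.
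\begin{enumerate}[$(1)$]
\item $\overline{R_1}=\overline{R_2}$, the punctured spectra of $R_1$ and $R_2$ coincide as schemes, and $\widehat{R_1}\cong\widehat{R_2}$.
\item $R_1^*=R_1$, whereas $R_2^*$ is not finite over $R_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C=k[[x,y,z]]/(yz^2,z^3)$, with maximal ideal $\m_C$. The element $x$ is a non-zerodivisor on $C$. Put $C'=C/z^2C$ and $L=z^2C_x\cong k((x))$. The ring $C'$ is Cohen-Macaulay of dimension two, so $L\cap C=z^2C$ and $C(\m_C)=C+L$.

Apply Proposition \ref{exist} to the fiber product $T=C\times_kC$ and its ideal $\fa=xC\times\m_C$. Let $R$ be the resulting domain, and $B=\overline R\otimes_RT$. We have $T(\fa)=C_x\times(C+L)$. Since $B$ is integral over $T$ and $C/zC=k[[x,y]]$ is normal, we get
$$zC_x\times(0)\subseteq B\subseteq(C+zC_x)\times(C+L).$$

The rings
$$T_1=T+(L\times(0))\quad\text{and}\quad T_2=T+((0)\times L)$$
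are integral over $T$ and lie in $T(\m)$. By Lemma \ref{transform} (1), $T_i=R_i\otimes_RT$ for rings $R\subseteq R_i\subseteq R(\m_R)\cap\overline R$. They are Noetherian by Matijevic's theorem. They have the same normalization as $R$, and $R_i[1/g]=R[1/g]$ for all nonzero $g\in\m_R$. As $L=xL$, we have
$$R_1/\m_R^nR_1\cong T_1/\m^nT_1\cong T/(\m^n+(z^2C\times(0)))$$
for all $n\ge1$. Hence $R_1$ is local, with completion $C'\times_kC$. Symmetrically, $R_2$ is local, with completion $C\times_kC'$. This proves (1).

By flat base change, $R_i^*\otimes_RT=(T_i)^*_B$. Apply Lemma \ref{bounds} (2) with $A'=(C+L)\times C$ and $D=zC_x\times L$. Since $D^2=L\times(0)$, we obtain $(T_1)^*_B\subseteq(C+L)\times C$. There are two homomorphisms $B\to k$, given by projecting to one factor, reducing modulo $z$, and setting $x=y=0$. They agree on $T_1$, so they induce a map $B\otimes_{T_1}B\to k$, and therefore they agree on $(T_1)^*_B$. It follows that $(T_1)^*_B=T_1$, that is, $R_1^*=R_1$.

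On the other hand, apply Lemma \ref{bounds} (1) with $g=(x^n,x^n)$ and with both factors equal to $(z/x^n,0)$. It gives $L\times(0)\subseteq(T_2)^*_B$. The first projection maps $T_2$ onto $C$, and $L$ is not finite over $C$. So $(T_2)^*_B$ is not finite over $T_2$, and $R_2^*$ is not finite over $R_2$.
\end{proof}

We end with an example. Following \cite{C}, a ring $R$ is \emph{weakly Arf} if $guv\in R$ whenever $g\in W(R)$ and $u,v\in\overline R$ satisfy $gu,gv\in R$. So far, every failure of finiteness has been detected by products of this form. In general they do not suffice.

\begin{ex}\label{weak}
There is a weakly Arf Noetherian local domain $R$ such that $R^*$ is not finite.

Let $A=k[[a,b,c,d]]/(ad-bc)$, $\p=(a,b)$ and $t=c/a=d/b$. The ring $A$ is normal, and $aA=(a,b)\cap(a,c)$. It is well known that the symbolic powers of these two primes are their ordinary powers. Hence $A:\p^n=(A+At)^n$, and $A(\p)=A[t]$. Define $\pi\colon A[1/a]\to k((s))$ by $a\mapsto s^2$, $c\mapsto s$ and $b,d\mapsto0$, so that $\pi(t)=s^{-1}$. Put
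$$T=A[z]/(z^3,\ (A\cap\ker\pi)z^2)=A\oplus Az\oplus k[[s]]z^2.$$
Let $R$ be given by Proposition \ref{exist} for $\fa=\p T$, and let $B=\overline R\otimes_RT$. Then
$$A[t]z\subseteq B\subseteq A\oplus A[t]z\oplus k((s))z^2.$$

In $B\otimes_TB$ we have $a(t^{i+1}z\otimes t^jz)=c(t^iz\otimes t^jz)=a(t^iz\otimes t^{j+1}z)$. Therefore
$$at^nz^2\otimes1=a(t^nz\otimes z)=a(z\otimes t^nz)=1\otimes at^nz^2.$$
So $s^{2-n}z^2\in R^*\otimes_RT$ for all $n$, and $R^*$ is not finite.

Now let $g\in T$ and $u,v\in B$ satisfy $gu,gv\in T$. We show that $guv\in T$; since $T\cap\rmQ(R)=R$, this proves that $R$ is weakly Arf. Subtracting their components in $A$ from $u$ and $v$, we may assume that $u,v\in A[t]z\oplus k((s))z^2$. Let $g_0\in A$ be the constant term of $g$, and let $u_1,v_1$ be the coefficients of $z$ in $u,v$. Then $g_0u_1,g_0v_1\in A$ and $guv=\pi(g_0u_1v_1)z^2$.

Let $n\ge0$ be least with $u_1,v_1\in A:\p^n$. Comparing orders along $\p$ gives $g_0\in\p^{(n)}=\p^n$. So $\pi(g_0)$ has order at least $2n$, while $\pi(u_1)$ and $\pi(v_1)$ have order at least $-n$. Hence $guv\in T$.
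\end{ex}

\end{document}
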